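\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\begin{document}

\title[The structure of infinite $B$-groups]{Countable $B$-groups are virtually abelian and minimax, and no $B$-group has order $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20B07; Secondary 20B15, 05C25, 20F24}
\keywords{$B$-group, primitive permutation group, Cayley graph, minimax group, uncountable group}

\begin{abstract}
A $B$-group is a group whose regular representation has no overgroup that is
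primitive without being doubly transitive. Sutherland recently found the first
countably infinite example. We prove a structure theorem for $B$-groups of every
infinite order. Such a group has a subgroup of finite index whose derived
subgroup has smaller cardinality; in particular it is not simple. A countably
infinite $B$-group is a finite extension of an abelian minimax group, which is
inverted by an element of finite even order greater than two. No $B$-group has
order $\aleph_1$, or uncountable strong limit order. Under the generalized
continuum hypothesis, an uncountable $B$-group could occur only at the successor
of a singular cardinal. Each group that we exclude acts regularly on a graph
with a primitive automorphism group of rank three.
\end{abstract}

\maketitle

\section{Introduction}

Following Wielandt \cite[Definition~25.1]{Wi}, we call $G$ a \emph{$B$-group}
when all primitive overgroups of its regular representation are doubly
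transitive. Finite $B$-groups are plentiful: for almost all $n$, every group of
order $n$ is one (see \cite[\S6]{Ca26}). Whether a countably infinite $B$-group
exists was open for four decades, until Sutherland \cite{Su} proved that the
locally quaternion group is an example. This raises the question of what an
infinite $B$-group can look like. We show that every countable one resembles
that example, and that many uncountable orders do not occur at all.

An abelian group is \emph{minimax} if it has a finitely generated subgroup
whose quotient satisfies the minimal condition on subgroups. Equivalently, it
has a finite series whose factors are cyclic groups or Pr\"ufer groups.

\begin{theorem}\label{thm:main}
Let $G$ be a $B$-group of infinite order $\kappa$.
\begin{enumerate}
\item $G$ has a normal subgroup $K$ of finite index with $|K'|<\kappa$.
\item If $\kappa=\aleph_0$, then $G$ has an abelian minimax normal subgroup $A$
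of finite index. Moreover $A$ can be chosen so that some element of $G$, of
finite even order greater than two, inverts every element of $A$.
\item If $\kappa>\aleph_0$, then $G$ has no abelian subgroup of order $\kappa$.
Moreover $\kappa$ is not a strong limit cardinal, and $\kappa$ is not the
successor of an infinite cardinal $\lambda$ with $\lambda^{<\lambda}=\lambda$.
\end{enumerate}
\end{theorem}

The theorem is proved in ZFC. In Sutherland's example, $A$ is the Pr\"ufer
$2$-group and the inverting element has order four.

\begin{corollary}\label{cor:orders}
There is no $B$-group of order $\aleph_1$. Under the generalized continuum
hypothesis, the order of an uncountable $B$-group is the successor of a singular
cardinal, and so is at least $\aleph_{\omega+1}$.
\end{corollary}

\begin{proof}
We have $\aleph_0^{<\aleph_0}=\aleph_0$. Under the generalized continuum
hypothesis, every limit cardinal is a strong limit and every regular $\lambda$
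satisfies $\lambda^{<\lambda}=\lambda$. Apply Theorem~\ref{thm:main}(3).
\end{proof}

\begin{corollary}\label{cor:classes}
\begin{enumerate}
\item No infinite simple group is a $B$-group.
\item A $B$-group that is virtually abelian, or linear over a field, is
countable.
\item A periodic countable $B$-group is a Chernikov group.
\item A countably infinite $B$-group is not nilpotent, has infinite exponent,
and has an infinite conjugacy class.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) In an infinite simple group $G$, Theorem~\ref{thm:main}(1) would force
$K=G$, and then $K'=G$.

(2) Let $G$ be an uncountable linear $B$-group, and take $K$ as in
Theorem~\ref{thm:main}(1). Some finite $Y\subseteq K$ spans the same space of
matrices as $K$. Then $Z(K)=C_K(Y)$ has index at most $|K'|^{|Y|}<|G|$ in $K$.
So $G$ has an abelian subgroup of order $|G|$, as does every infinite virtually
abelian group. Theorem~\ref{thm:main}(3) excludes both.

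(3) A periodic minimax group satisfies the minimal condition.

(4) An infinite minimax group $A$ has infinite exponent. If $y$ inverts $A$,
then $[a,y]=a^{-2}$ for $a\in A$. So $y$ has infinitely many conjugates, and
$[A,y,\dots,y]$ is never trivial.
\end{proof}

Theorem~\ref{thm:main} gives necessary conditions and falls short of a
classification. Section~\ref{s:boundary} says what is left open.

\subsection{Idea of the proof}

To show that $G$ is not a $B$-group, we make it act regularly on a graph whose
automorphism group is primitive of rank three. Two kinds of graph are used, and
the failure of the first supplies the algebraic structure that the second needs.

\begin{itemize}
\item \emph{Generic Cayley graphs.} In any Cayley graph, a vertex $z$ is
adjacent to both or neither of $u$ and $zu^{-1}z$. This is the only obstacle to
a back-and-forth construction. For countable groups the construction is due to
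Cameron and Johnson. For uncountable groups we arrange that each new vertex has
finitely many neighbours among the old ones, so that the obstacle is still a
\emph{finite} covering of $G$.
\item \emph{From the covering to commutators.} The covering makes a small
subgroup uniformly commensurable with its conjugates. Modulo a small normal
subgroup, it then bounds the conjugacy classes in a subgroup of finite index.
This gives part (1).
\item \emph{Tree graphs.} The cosets of a chain of subgroups form a tree on
which $G$ acts. Join two elements according to the parity of the level at which
they first share a coset. If the chain is homogeneous enough, automorphisms of
this graph move the levels, and no member of the chain remains a block.
\item \emph{The two branches.} For countable $G$, a suitable chain of order
type $\Z$ exists unless $G$ is virtually abelian and minimax. For uncountable
$G$, such a chain exists when there is an abelian subgroup of order $|G|$. For
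$|G|=\aleph_1$ a countable abelian subgroup is enough, provided that the levels
form a long line.
\end{itemize}

\subsection{Structure of the paper}

Section~\ref{s:setup} proves part (1). Section~\ref{s:trees} introduces the
tree graphs and constructs the upper half of a chain.
Sections~\ref{s:countable} and~\ref{s:uncountable} treat the countable and the
uncountable branch, and Section~\ref{s:proof} deduces Theorem~\ref{thm:main}.
Section~\ref{s:boundary} discusses the limits of the result.

\subsection{Historical remarks}

Cameron and Johnson \cite{CJ}, building on an argument of G.~Higman, proved the
covering theorem quoted below as Theorem~\ref{thm:CJ}. They also excluded
countably infinite abelian groups, and direct products of two countably infinite
groups. Sutherland \cite{Su} extended the last result to semidirect products.
The arXiv paper \cite{Su} also appears under the title \emph{Countably infinite
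$B$-groups: a dicyclic classification and structural restrictions}. We have seen
only the text cited in the bibliography, so the countable part of
Theorem~\ref{thm:main} may overlap with that other version. We know of no
earlier structure theorem for uncountable $B$-groups.

Several of our tools are familiar. That many equal squares force a group to be
nearly abelian is an old theme; see \cite{LS} for finitely generated groups and
\cite{BLZ} for residually finite amenable groups. The tree graphs belong with
Hall's wreath powers \cite{Ha} and Covington's $N$-free graph \cite{Co}. The
connection between minimax groups and chains with infinite indices goes back to
Baer \cite{Ba} and Zaitsev. The well-orderings in
Proposition~\ref{prop:sparse} are those that define the colouring number of
Erd\H{o}s and Hajnal \cite{EH}. Finding large abelian subgroups by intersecting
centralizers is in the spirit of Faber, Laver and McKenzie \cite{FLM}.

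\subsection{Conventions}

For an inverse-closed set $S\subseteq G\setminus\{1\}$, vertices $p$ and $q$ of
$\Cay(G,S)$ are adjacent when $pq^{-1}\in S$. Right translations are thus
automorphisms. For $c\in G$ we put $\sqrt c=\{x\in G:x^2=c\}$. A left translate
of such a \emph{square-root set} is a right translate of a conjugate one, so we
need not distinguish sides.

We call a graph a \emph{witness} if its automorphism group is transitive on
ordered edges and on ordered pairs of distinct nonadjacent vertices, and neither
``equal or adjacent'' nor ``equal or nonadjacent'' is an equivalence relation.
The automorphism group of a vertex-transitive witness is primitive of rank
three. Hence a group that acts regularly on a witness is not a $B$-group.

The \emph{rank} $r(V)$ of an abelian group $V$ is the size of a maximal
independent set of elements of infinite or prime-power order. We use the
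following standard facts \cite[\S\S16, 23--25]{Fu}.
\begin{itemize}
\item Rank does not increase on passing to a subgroup, is additive on direct
products, and is unchanged by essential extensions.
\item Finitely generated groups have finite rank, and $r(V)=|V|$ when $V$ is
uncountable.
\item A periodic abelian group has finite rank exactly when it satisfies the
minimal condition.
\item Among abelian groups, the minimax groups are closed under subgroups,
quotients and extensions, and they have finite rank.
\end{itemize}
All direct products are restricted.

\section{Setup and reduction}\label{s:setup}

\begin{theorem}[{Cameron and Johnson \cite[Theorem~3.1]{CJ}}]\label{thm:CJ}
Suppose that a countably infinite group is not the union of a finite set and
finitely many translates of sets $\sqrt c$ with $c\ne1$. Then it acts regularly
on the random graph, and so it is not a $B$-group.
\end{theorem}

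We first prove a counterpart for uncountable groups.

\begin{proposition}[Uncountable covering]\label{prop:sparse}
Let $G$ be a $B$-group of uncountable order $\kappa$. There are a subgroup $D$
with $|D|<\kappa$ and a finite set $U\subseteq D$ such that
\begin{equation}\label{eq:cover}
\text{for every $z\in G$ there is $u\in U$ with $zu^{-1}z\in D$.}
\end{equation}
\end{proposition}

\begin{proof}
Suppose that there are no such $D$ and $U$. We construct a Cayley graph of $G$
that is a witness. It will be the union of a transfinite sequence of graphs
$\Gamma_\alpha=\Cay(D_\alpha,S_\alpha)$, where $D_\alpha\le G$ and
$|D_\alpha|<\kappa$. We start from the trivial subgroup, take unions at limits,
and use two kinds of successor step.

A \emph{free step} adjoins a given element to $D_\alpha$ and leaves $S_\alpha$
unchanged. An \emph{attaching step} is made over a finite set
$U\subseteq D_\alpha$. By our supposition there is $z\in G$ with
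$zu^{-1}z\notin D_\alpha$ for all $u\in U\cup\{1\}$. In particular
$z\notin D_\alpha$. Put
\[
D_{\alpha+1}=\langle D_\alpha,z\rangle,\qquad
S_{\alpha+1}=S_\alpha\cup\{zu^{-1},\,uz^{-1}:u\in U\}.
\]
The neighbours of $z$ in $D_\alpha$ are exactly the elements of $U$. Indeed, for
$w\in D_\alpha$ we have $zw^{-1}\notin S_\alpha$, and $zw^{-1}=uz^{-1}$ would
give $w=zu^{-1}z$.

In either kind of step, $S_{\alpha+1}\setminus S_\alpha$ is a finite subset of
$D_{\alpha+1}\setminus D_\alpha$. So each $\Gamma_\alpha$ is an induced subgraph
of all the later graphs.

\emph{Step 1: a vertex $w$ of a later graph with $w\notin D_\alpha$ has finitely
many neighbours in $D_\alpha$.} Take $\beta\ge\alpha$ with
$w\in D_{\beta+1}\setminus D_\beta$. If $v\in D_\alpha$ is adjacent to $w$, then
$wv^{-1}$ lies in the finite set $S_{\beta+1}\setminus S_\beta$.

Call $F\subseteq D_\alpha$ \emph{closed} in $\Gamma_\alpha$ if every vertex of
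$D_\alpha\setminus F$ has finitely many neighbours in $F$. Finite sets are
closed, and so is $D_\alpha$. By Step~1, a closed set stays closed in all later
graphs.

\emph{Step 2: each $D_\alpha$ has a well-ordering in which every vertex has
finitely many earlier neighbours.} We define these orderings so that each is an
initial segment of the later ones, which takes care of limits. At a successor,
list $D_\alpha$ first and then its other right cosets in $D_{\alpha+1}$, one
after another. Order each coset by a right translate of the ordering of
$D_\alpha$. The edges given by $S_\alpha$ form a copy of $\Gamma_\alpha$ on each
coset, and every vertex lies on only finitely many other edges.

\emph{Step 3: extending an isomorphism.} Let $\sigma:F\to F_1$ be an isomorphism
between the graphs induced on two closed subsets of $\Gamma_\alpha$. We claim
that, after at most $|D_\alpha|$ attaching steps, $\sigma$ extends to an
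isomorphism from $D_\alpha$ onto a closed set $F_2$.

Run through $D_\alpha\setminus F$ in the order of Step~2. When we reach $y$, it
has finitely many neighbours in the current domain: finitely many in $F$, since
$F$ is closed, and finitely many among its predecessors. Make an attaching step
over the set of their images, and let $\sigma(y)$ be the chosen vertex $z$. The
extended map is again an isomorphism.

Let $F_2$ be the final image, and let $w$ be a vertex of the final graph outside
$F_2$. A vertex $z$ chosen when $w$ is already present is not adjacent to $w$,
because it is attached over a subset of $F_2$. So if $w\in D_\alpha$, its
neighbours in $F_2$ lie in the closed set $F_1$. Otherwise
$w\in D_{\beta+1}\setminus D_\beta$ for some $\beta\ge\alpha$. Its neighbours in
$F_2$ then lie in $D_\beta$, apart from at most the one vertex chosen at that
step, and Step~1 applies. Thus $F_2$ is closed.

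\emph{Step 4: the construction.} Begin with three attaching steps that produce
an induced path on four vertices. This ensures that neither ``equal or
adjacent'' nor ``equal or nonadjacent'' will be transitive. Write
$G=\{g_\gamma:\gamma<\kappa\}$, and perform $\kappa$ rounds.

In round $\gamma$, adjoin $g_\gamma$ by a free step, and let $D$ be the
resulting subgroup. For each isomorphism between two-vertex induced subgraphs of
$D$, start a partial map with it, unless this was done in an earlier round. Then
treat each started map in turn, applying Step~3 first to the map and then to its
inverse. Afterwards its domain and range are closed and contain $D$.

At the start of a limit round, the domain and range of every started map equal
the current subgroup, so they are closed. By induction, the subgroups used in
round $\gamma$ have order at most $|\gamma|+\aleph_0<\kappa$. So the
construction never stops. At the end we have a Cayley graph of $G$, and every
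started map has become an automorphism of it. This graph is a witness, a
contradiction.
\end{proof}

To turn coverings into structure we use three classical results. The first is
due to Schlichting \cite{Sc} and to Bergman and Lenstra \cite{BL}. The other two
are due to B.~H.~Neumann \cite{N1,N2}.

\begin{theorem}\label{thm:classical}
Let $G$ be a group.
\begin{enumerate}
\item If $D\le G$ and the indices $|D:D\cap z^{-1}Dz|$, $z\in G$, have a finite
bound, then $G$ has a normal subgroup $L$ such that $D\cap L$ has finite index
in both $D$ and $L$.
\item If $G$ is the union of $m$ cosets of subgroups, with $m$ finite, then one
of these subgroups has index at most $m$.
\item If the conjugacy classes of $G$ have bounded finite size, then $G'$ is
finite.
\end{enumerate}
\end{theorem}

\begin{lemma}[Finite derived subgroup]\label{lem:BFC}
A group $G$ that is the union of finitely many translates of square-root sets
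has a normal subgroup $K$ of finite index with $K'$ finite.
\end{lemma}

\begin{proof}
Write $G=X_1\cup\dots\cup X_n$ with $X_i=\sqrt{c_i}\,u_i$. Put
\[
m=n\tbinom{n+1}{2},\qquad Y=\{g\in G:|G:C_G(g)|\le m\}.
\]
The set $Y$ contains $1$ and is closed under inversion and conjugation. We claim
that
\begin{equation}\label{eq:pigeon}
\text{for all $g_0,\dots,g_n\in G$ there are $a<b$ with $g_ag_b^{-1}\in Y$.}
\end{equation}

Let $z\in G$. There are $a<b$ and $i$ with $g_az,g_bz\in X_i$. Put
$g=g_ag_b^{-1}$ and $x=g_bzu_i^{-1}$. Then $(gx)^2=c_i=x^2$, so
$x^{-1}gx=g^{-1}$. The solutions $x$ of this last equation form a coset of
$C_G(g)$. Hence the elements $z$ that lead to a given triple $(a,b,i)$ lie in
one coset of a conjugate of $C_G(g_ag_b^{-1})$. There are $m$ triples, so
Theorem~\ref{thm:classical}(2) gives \eqref{eq:pigeon}.

The normal subgroup $K=\langle Y\rangle$ has index at most $n$ by
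\eqref{eq:pigeon}. Every element of $K$ has word length less than $2n$ with
respect to $Y$. Otherwise there would be elements of lengths $0,2,\dots,2n$, and
these would violate \eqref{eq:pigeon}. So every element of $K$ has at most
$m^{2n}$ conjugates, and $K'$ is finite by Theorem~\ref{thm:classical}(3).
\end{proof}

\begin{proposition}[Reduction]\label{prop:reduction}
An infinite $B$-group $G$ has a normal subgroup $K$ of finite index with
$|K'|<|G|$.
\end{proposition}

\begin{proof}
A finite set lies in finitely many translates of $\sqrt1$. So for countable $G$
the result follows from Theorem~\ref{thm:CJ} and Lemma~\ref{lem:BFC}.

Let $G$ be uncountable, and take $D$ and $U$ from
Proposition~\ref{prop:sparse}. Fix $z\in G$ and put $Y=\{d\in D:zdz\in D\}$. For
$d\in D$, statement \eqref{eq:cover} applied to $zd$ gives $u\in U$ with
$du^{-1}\in Y$. Thus $D=YU$. For $d,e\in Y$,
\[
z(de^{-1})z^{-1}=(zdz)(zez)^{-1}\in D,
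\]
so $Y$ lies in one right coset of $D\cap z^{-1}Dz$. Therefore
$|D:D\cap z^{-1}Dz|\le|U|$ for every $z\in G$.

Take $L$ from Theorem~\ref{thm:classical}(1). Then $|L|<|G|$, and $D$ has finite
image in $G/L$. Since $zu^{-1}z\in D$ means $(zu^{-1})^2\in D$, the group $G/L$
is a finite union of translates of square-root sets. By Lemma~\ref{lem:BFC} it
has a normal subgroup $K/L$ of finite index with $K'L/L$ finite. Hence
$|K'|<|G|$.
\end{proof}

\begin{definition}[Standing hypothesis]
We say that \emph{\textup{(S)} holds} if $G$ is a group of infinite order
$\kappa$, and $K$ is a normal subgroup of finite index whose derived subgroup
$N=K'$ has order less than $\kappa$. We then fix a finitely generated subgroup
$F$ with $G=FK$. A subgroup $M$ is \emph{admissible} if it is normal in $G$ and
$N\le M\le K$.
\end{definition}

Under (S), the group $F\cap K$ is finitely generated. For admissible $M$, the
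finite group $G/K$ acts by conjugation on the abelian group $K/M$, and the word
\emph{invariant} refers to this action. Since conjugacy classes of $K$ lie in
cosets of $N$,
\begin{equation}\label{eq:centralizer}
|K:C_K(Y)|\le|N|^{|Y|}\qquad(Y\subseteq K).
\end{equation}

\section{Tree graphs and towers}\label{s:trees}

\subsection{The graphs}

Let $I$ be a linear order with more than one element and with transitive
automorphism group. Order $\hat I=I\times\{0,1\}$ lexicographically. The elements
of $\hat I$ are \emph{levels}, and the second coordinate of a level is its
\emph{parity}. There is no least level.

Let $\lambda\ge2$ be a cardinal, let $C$ be an additive abelian group of order
$\lambda$, and let $\Omega$ be the group of finitely supported functions
$\hat I\to C$. For distinct $f,g\in\Omega$, let $\ell(f,g)$ be the greatest level
at which they differ. The \emph{tree graph} $\T(I,\lambda)$ has vertex set
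$\Omega$, with $f$ adjacent to $g$ when $\ell(f,g)$ has parity $1$.

\begin{lemma}\label{lem:witness}
The graph $\T(I,\lambda)$ is a vertex-transitive witness.
\end{lemma}

\begin{proof}
Translations preserve $\ell$ and are transitive. Fix a nonzero $v\in C$, and let
$e_i$ take the value $v$ at level $i$ and $0$ elsewhere.

Let $f\ne0$, put $i=\ell(0,f)$, and let $f_0$ be the part of $f$ below level
$i$. Subtract $f_0$ from every function that agrees with $f$ at all levels
$j\ge i$, and fix all other functions. This permutation preserves $\ell$ and
fixes $0$. Following it by a suitable permutation of the nonzero values at level
$i$, we carry $f$ to $e_i$. Finally, $\Aut(I)$ acts on the graph, fixes $0$, and
carries $e_i$ to every $e_j$ with $j$ of the same parity. This proves the two
transitivity conditions.

If $i<j$, then $\ell(0,e_j)=\ell(e_j,e_i)=j$ and $\ell(0,e_i)=i$. We can give
$(i,j)$ the parities $(0,1)$, and also the parities $(1,0)$. So neither of the
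two relations in the definition of a witness is transitive.
\end{proof}

\begin{definition}[Towers]
A \emph{$\lambda$-tower of type $I$} in a group $G$ consists of subgroups $G_i$
and subsets $X_i$, for $i\in\hat I$, with the following properties.
\begin{enumerate}
\item $G_j\le G_i$ for $j<i$.
\item $X_i$ is a right transversal of $G_{<i}=\bigcup_{j<i}G_j$ in $G_i$, with
$1\in X_i$ and $|X_i|=\lambda$.
\item Every element of $G$ has a \emph{finite expansion} $x_1\cdots x_r$, where
$r\ge0$, $x_t\in X_{i_t}$ and $i_1<\dots<i_r$.
\end{enumerate}
\end{definition}

\begin{proposition}[Tower obstruction]\label{prop:tower}
A group $G$ with a $\lambda$-tower of type $I$ acts regularly on
$\T(I,\lambda)$. In particular it is not a $B$-group.
\end{proposition}

\begin{proof}
Identify each $X_i$ with $C$ so that $1$ corresponds to $0$. Multiplying
coordinates in increasing order of level gives a map $\pi:\Omega\to G$, which is
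onto by (3). If $\ell(f,g)=i$, then $\pi(f)=pxw$ and $\pi(g)=qx'w$, where
$p,q\in G_{<i}$, $w\in G$, and $x,x'$ are distinct elements of $X_i$. Hence
\[
\pi(f)\pi(g)^{-1}=p\,x{x'}^{-1}q^{-1}\in G_i\setminus G_{<i}.
\]
So $\pi$ is a bijection, and $\ell(f,g)$ is determined by $\pi(f)\pi(g)^{-1}$.
The right translations of $G$ therefore preserve $\ell$, and
Lemma~\ref{lem:witness} applies.
\end{proof}

For $I=\Z$ we identify the order $\hat I$ with $\Z$. In a countable group,
finite expansions can then always be arranged.

\begin{lemma}\label{lem:chain}
Let $G$ be a countable group with an increasing chain of subgroups
$(G_i)_{i\in\Z}$ whose union is $G$ and whose intersection is trivial. If
$|G_i:G_{i-1}|=\lambda\ge2$ for all $i$, then $G$ has a $\lambda$-tower of type
$\Z$.
\end{lemma}

\begin{proof}
Start with $X_i=\{1\}$ for all $i$. We treat the nonidentity elements of $G$ in
a sequence, adding at most one coset representative each time. Given $g$, take
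$i$ with $g\in G_i\setminus G_{i-1}$. If the coset $G_{i-1}g$ has no
representative in $X_i$ yet, add $g$ to $X_i$ and stop. If it has the
representative $x$, stop when $g=x$, and otherwise repeat the procedure with
$gx^{-1}\in G_{i-1}$.

The levels visited decrease, and only finitely many $X_i$ differ from $\{1\}$ at
any time. So the procedure stops, and it gives a finite expansion of $g$. Since
every element is treated, every coset receives a representative.
\end{proof}

\subsection{Ascending chains}

\begin{lemma}[Independent invariant subgroups]\label{lem:independent}
Assume \textup{(S)}, let $M$ be admissible, and let $W$ be a subgroup of $V=K/M$
with $r(W)\ge\lambda\ge\aleph_0$. There are nonidentity elements
$w_\alpha\in W$, $\alpha<\lambda$, such that the invariant subgroups
$\langle w_\alpha^G\rangle$ generate their direct product.
\end{lemma}

\begin{proof}
Suppose that $w_\beta$ has been chosen for $\beta<\alpha$, and let $E$ be the
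subgroup generated by their conjugates. It is generated by fewer than $\lambda$
elements, so $r(E)<\lambda$. Let $L\le V$ be maximal subject to $L\cap E=1$.
Then $V/L$ is an essential extension of a copy of $E$, so $r(V/L)<\lambda$.

Let $L_0$ be the intersection of the finitely many conjugates of $L$. The group
$V/L_0$ embeds in a finite power of $V/L$, so its rank is less than $\lambda$.
Hence $W\cap L_0\ne1$. Choose $w_\alpha\ne1$ in this intersection. Then
$\langle w_\alpha^G\rangle\le L_0$ meets $E$ trivially.
\end{proof}

\begin{lemma}[The upper half of a tower]\label{lem:upper}
Assume \textup{(S)}. Let $M$ be admissible and let $H\le K$ be abelian, with
$r(HM/M)=\kappa$. Then $G$ is the union of a chain $G_0<G_1<\cdots$ in which
every index $|G_{i+1}:G_i|$ equals $\kappa$, and $H\cap G_0$ has a quotient of
rank $\kappa$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:independent} with $W=HM/M$ and $\lambda=\kappa$. Divide the
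elements $w_\alpha$ into countably many sets of size $\kappa$, and let
$E_0,E_1,\dots$ be the invariant subgroups that these sets generate.

Let $\widehat E_j$ be a divisible hull of $E_j$. The restricted product
$\prod_j\widehat E_j$ is divisible, so the inclusion of $\prod_jE_j$ in it
extends to a homomorphism $\varphi$ defined on $K/M$. Put
\[
K_i=\{k\in K:\varphi(k^gM)\in\widehat E_0\times\dots\times\widehat E_i
\text{ for all }g\in G\}.
\]
These subgroups are admissible. Their union is $K$, because each element of
$K/M$ has finitely many conjugates. The group $K_i/M$ contains $E_0,\dots,E_i$
and meets $E_{i+1}$ trivially, so $|K_{i+1}:K_i|=\kappa$.

Choose $n$ with $F\cap K\le K_n$, and put $G_i=FK_{n+i}$. Then
$G_i\cap K=K_{n+i}$, so the indices are as required, and the union is $FK=G$.
The image of $H\cap G_0$ in $K/M$ contains the $\kappa$ independent elements
$w_\alpha$ that lie in $E_0$.
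\end{proof}

\section{The branch $\kappa=\aleph_0$}\label{s:countable}

\begin{lemma}[Abelian groups that are not minimax]\label{lem:nonminimax}
Let $H$ be a countable abelian group that is not minimax.
\begin{enumerate}
\item There is a finitely generated $L_0\le H$ such that $H/L$ has infinite rank
for every finitely generated $L$ with $L_0\le L\le H$.
\item There is a chain $H=H_0>H_1>\cdots$ with infinite indices and trivial
intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $H$ has infinite torsion-free rank, take $L_0=1$. Otherwise choose a
finitely generated $L_0$ with $H/L_0$ periodic. Then $H/L$ is periodic and does
not satisfy the minimal condition, so its rank is infinite.

(2) List the nonidentity elements of $H$ as $h_1,h_2,\dots$, and suppose that
$H_{n-1}$ has been chosen and is not minimax. Let $L\le H_{n-1}$ be maximal
subject to $h_n\notin L$. Then $H_{n-1}/L$ is trivial or has a nonidentity
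element lying in all its nontrivial subgroups. So it is cyclic or a Pr\"ufer
group, and it follows that $L$ is not minimax.

By (1), some quotient of $L$ contains a direct product of nontrivial cyclic
groups $Z_1,Z_2,\dots$. Let $H_n$ be the preimage of
$Z_2\times Z_4\times\cdots$. It is not minimax, it has infinite index in
$H_{n-1}$, and it omits $h_n$.
\end{proof}

\begin{proposition}[The countable dichotomy]\label{prop:countable}
Assume \textup{(S)} and $\kappa=\aleph_0$. Then $G$ has an abelian minimax normal
subgroup of finite index, or $G$ has an $\aleph_0$-tower of type $\Z$.
\end{proposition}

\begin{proof}
Here $N$ is finite. Replacing $K$ by $C_K(N)$, and choosing $N$ and $F$ afresh,
we may assume that $N$ is central in $K$. With $e=|N|$ we then have
$[k^e,h]=[k,h]^e=1$ for $h,k\in K$. So $K/Z(K)$ has finite exponent. Let $H$ be a
maximal abelian subgroup of $K$.

Suppose first that $H$ is minimax. Then $H/Z(K)$ is minimax of finite exponent,
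and hence finite. By \eqref{eq:centralizer}, applied to a transversal of $Z(K)$
in $H$, the subgroup $H=C_K(H)$ has finite index in $K$. So $Z(K)$ is an abelian
minimax normal subgroup of finite index in $G$.

Suppose now that $H$ is not minimax, and take $L_0$ from
Lemma~\ref{lem:nonminimax}(1). Let $M$ be the least admissible subgroup
containing $L_0$. Then $M/N$ is a finitely generated abelian group, so
$H\cap M$ is finitely generated. Hence $HM/M\cong H/(H\cap M)$ has infinite
rank. Lemma~\ref{lem:upper} gives a chain $G_0<G_1<\cdots$ with union $G$ and
infinite indices, such that $H\cap G_0$ is not minimax. Apply
Lemma~\ref{lem:nonminimax}(2) to $H\cap G_0$, and let $G_{-n}$ be the $n$th
subgroup of the resulting chain, for $n\ge1$. Lemma~\ref{lem:chain} now provides
the tower.
\end{proof}

\section{The branch $\kappa>\aleph_0$}\label{s:uncountable}

\subsection{A large abelian subgroup}

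\begin{proposition}\label{prop:large}
Assume \textup{(S)} and $\kappa>\aleph_0$. If $G$ has an abelian subgroup of
order $\kappa$, then it has a $\kappa$-tower of type $\Z$. Such an abelian
subgroup exists whenever $\kappa$ is a strong limit cardinal.
\end{proposition}

\begin{proof}
Intersecting with $K$, we obtain an abelian $H\le K$ of order $\kappa$. Since
$|N|<\kappa$, the group $HN/N$ has order $\kappa$, and hence rank $\kappa$. Take
$G_0<G_1<\cdots$ from Lemma~\ref{lem:upper}, with $M=N$.

The abelian group $H\cap G_0$ has order $\kappa$, so it contains a direct
product of subgroups $E_0,E_{-1},E_{-2},\dots$, each of order $\kappa$. For
$i<0$ put $X_i=E_i$ and $G_i=\prod_{j\le i}E_j$. The unused factor $E_0$ shows
that $|G_0:G_{-1}|=\kappa$. For $i\ge0$, let $X_i$ be any right transversal of
$G_{i-1}$ in $G_i$ that contains $1$. Elements of $G_{-1}$ have finite
expansions, and by induction on $i$ so do the elements of every $G_i$.

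For the last assertion, let $H$ be a maximal abelian subgroup of $K$, and put
$\mu=|H|+|N|+\aleph_0$. Since $H=C_K(H)$, inequality \eqref{eq:centralizer} gives
$\kappa\le2^\mu$. If $\kappa$ is a strong limit, this forces $\mu=\kappa$, and so
$|H|=\kappa$.
\end{proof}

\subsection{The long tower}

Proposition~\ref{prop:large} does not settle the order $\aleph_1$: Shelah and
Stepr\=ans \cite{SS} constructed extraspecial groups of that order with no
uncountable abelian subgroup. We therefore build a tower all of whose members
are smaller than $G$. Throughout this subsection, (S) holds and
\[
\kappa=\lambda^+,\qquad \lambda^{<\lambda}=\lambda\ge\aleph_0 .
\]

\begin{lemma}[The bottom of the tower]\label{lem:bottom}
The group $K$ has an abelian subgroup of rank $\lambda$.
\end{lemma}

\begin{proof}
The group $K/N$ has rank $\lambda^+$, which is regular and uncountable. So it
contains a direct product $E$ of $\lambda^+$ copies of one group $Z$, where $Z$
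is infinite cyclic or of prime order.

We choose commuting elements $x_\alpha\in K$, $\alpha<\lambda$, whose images lie
in $E$. By \eqref{eq:centralizer}, the centralizer of $\{x_\beta:\beta<\alpha\}$
has index at most $\lambda^{<\lambda}=\lambda$ in $K$. Its image in $K/N$
therefore contains $\lambda^+$ elements of $E$. At most $\lambda$ elements of $E$
are supported on the coordinates used by the earlier images. So we can choose
$x_\alpha$ in the centralizer, with an image in $E$ that uses a new coordinate.

The images are independent. Hence the abelian group $H$ generated by the
$x_\alpha$ maps onto a direct product of $\lambda$ copies of $Z$. If $\lambda$ is
uncountable, then $r(H)=|H|=\lambda$. If $\lambda=\aleph_0$, then $H/H^p$ is
infinite for some prime $p$. This quotient is finite for periodic and for
torsion-free abelian groups of finite rank, and hence for all abelian groups of
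finite rank. So $r(H)=\aleph_0$.
\end{proof}

Call a linear order \emph{$\lambda$-dense} if, whenever $P$ and $Q$ are possibly
empty subsets of size less than $\lambda$ with $P<Q$, some element lies strictly
between $P$ and $Q$. By Hausdorff's theorems on $\eta$-sets (see
\cite[Chapter~9]{Ro}), the equation $\lambda^{<\lambda}=\lambda$ implies that
there is a $\lambda$-dense order $J$ of size $\lambda$, and that it is unique up
to isomorphism. For $\lambda=\aleph_0$ it is $\mathbb Q$.

\begin{lemma}[The long line]\label{lem:line}
The lexicographically ordered set $I=\lambda^+\times J$ has a transitive
automorphism group.
\end{lemma}

\begin{proof}
We first check that $I$ is $\lambda$-dense. Let $P<Q$ have size less than
$\lambda$. If $Q$ is empty, it is enough to note that $P$ is bounded above.
Otherwise let $\alpha$ be the least first coordinate that occurs in $Q$. In the
copy $\{\alpha\}\times J$ of $J$, choose a point between the parts of $P$ and $Q$
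that lie in this copy. It lies between $P$ and $Q$.

Given $i,i'\in I$, choose $k$ above both. The open intervals $(-\infty,i)$,
$(-\infty,i')$, $(i,k)$ and $(i',k)$ are $\lambda$-dense of size $\lambda$, so
they are all isomorphic to $J$. Hence some automorphism of $I$ fixes
$[k,\infty)$ pointwise and sends $i$ to $i'$.
\end{proof}

\begin{proposition}\label{prop:long}
The group $G$ has a $\lambda$-tower of type $I=\lambda^+\times J$.
\end{proposition}

\begin{proof}
Fix $j_0\in J$. For $\alpha<\lambda^+$, let $m_\alpha$ be the level
$((\alpha,j_0),1)$, and put
\[
\Sigma_\alpha=\{i\in\hat I: i<m_\alpha,\text{ and }i>m_\beta
\text{ for all }\beta<\alpha\}.
\]
The sets $\Sigma_\alpha\cup\{m_\alpha\}$ have size $\lambda$ and divide $\hat I$
into consecutive intervals. Write $K=\{k_\alpha:\alpha<\lambda^+\}$. Since
$|N|\le\lambda$ and $|G:K|$ is finite, a subset of $K$ of size $\lambda$ lies in
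an admissible subgroup of order $\lambda$. By induction on $\alpha$ we define the
tower on $\Sigma_\alpha$, together with an increasing sequence of admissible
subgroups $M_\alpha$ of order $\lambda$.

\emph{The stage $\alpha=0$.} By Lemma~\ref{lem:bottom}, $K$ contains a direct
product of abelian subgroups $E_i$ of order $\lambda$, indexed by
$i\in\Sigma_0\cup\{m_0\}$. For $i\in\Sigma_0$ put $X_i=E_i$ and
$G_i=\prod_{j\le i}E_j$. Choose $M_0$ to contain $F\cap K$, the element $k_0$,
and all these $E_i$.

\emph{A stage $\alpha>0$.} The subgroup $M=\bigcup_{\beta<\alpha}M_\beta$ is
admissible of order $\lambda$, so $K/M$ has rank $\lambda^+$. By
Lemma~\ref{lem:independent}, $K/M$ contains a direct product of invariant
subgroups $E_i$ of order $\lambda$, indexed by
$i\in\Sigma_\alpha\cup\{m_\alpha\}$. For $i\in\Sigma_\alpha$, define $K_i$ and
$G_i$ by
\[
K_i/M=\prod_{j\in\Sigma_\alpha,\ j\le i}E_j,\qquad G_i=FK_i .
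\]
Let $X_i\subseteq K$ be a set of representatives for the elements of $E_i$, with
$1\in X_i$. Choose $M_\alpha$ to contain $k_\alpha$ and the preimages of all
these $E_i$.

\emph{The level $m_\alpha$.} At every stage put $G_{m_\alpha}=FM_\alpha$. Let
$X_{m_\alpha}$ be a right transversal of $G_{<m_\alpha}$ in $G_{m_\alpha}$ that
contains $1$.

The subgroups $G_i$ increase with $i$. Let $\alpha>0$ and $i\in\Sigma_\alpha$.
Since $F\cap K\le M$, we have $G_i\cap K=K_i$, and $G_{<i}\cap K$ is the preimage
of the product of the $E_j$ with $j\in\Sigma_\alpha$ and $j<i$. So $X_i$ is a
right transversal of $G_{<i}$ in $G_i$. For $i\in\Sigma_0$ this is immediate. At
each stage, the unused factor $E_{m_\alpha}$ shows that $|X_{m_\alpha}|=\lambda$.

It remains to find finite expansions. The union of the groups $G_{m_\alpha}$ is
$FK=G$, and we argue by induction on $\alpha$. An element of $G_{m_\alpha}$ has
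the form $gx$ with $g\in G_{<m_\alpha}$ and $x\in X_{m_\alpha}$. If $\alpha=0$,
then $g$ lies in the restricted product of the $X_i$, $i\in\Sigma_0$, and we are
done. If $\alpha>0$, write $g=fk$, where $f\in F$ and $kM$ lies in the restricted
product of the $E_i$, $i\in\Sigma_\alpha$. Then $k=k'x_1\cdots x_r$, where
$k'\in M$ and the $x_t$ are transversal elements at increasing levels of
$\Sigma_\alpha$. The element $fk'$ lies in $G_{m_\beta}$ for some $\beta<\alpha$.
By induction it has a finite expansion using levels at most $m_\beta$, and
appending $x_1\cdots x_rx$ gives one for $gx$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) is Proposition~\ref{prop:reduction}, so (S) holds. By
Proposition~\ref{prop:tower}, the $B$-group $G$ has no tower. Part (3) now follows
from Propositions~\ref{prop:large} and~\ref{prop:long}.

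Let $\kappa=\aleph_0$. By Proposition~\ref{prop:countable}, $G$ has an abelian
minimax normal subgroup $A$ of finite index. For $y\in G$, the elements of $A$
inverted by $y$ form a subgroup $A_y$. If $y^2=c$ and $a\in A$, then
$(ay)^2=a(yay^{-1})c$, and therefore
\[
\sqrt c\cap Ay=A_y\,y .
\]
By Theorem~\ref{thm:CJ}, $G$ is thus the union of finitely many cosets of the
trivial subgroup and of subgroups $A_y$ with $y^2\ne1$. By
Theorem~\ref{thm:classical}(2), one of these $A_y$ has finite index. Replace $A$
by the normal core of that subgroup.

With $m=|G:A|$, the element $y^m\in A$ is both centralized and inverted by $y$,
so $y^{2m}=1$. The infinite minimax group $A$ does not have exponent two, so $y$
induces an automorphism of order two on it. Hence the order of $y$ is even. It
exceeds two because $y^2\ne1$.
\end{proof}

\section{The boundary of the theorem}\label{s:boundary}

A virtually abelian minimax group has no infinite chain of subgroups with
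infinite indices. So the two alternatives of Proposition~\ref{prop:countable}
exclude each other, and $\aleph_0$-towers can give nothing beyond
Theorem~\ref{thm:main}(2).

The conditions of that statement are not sufficient. The semidirect products of
two infinite groups in \cite[\S8]{Su} already show this. Towers of finite width
give further examples. Let $G=\Z[1/2]\rtimes\langle y\rangle$, where $y$ has
order four and acts by inversion. The chain
\[
\dots<4\Z<2\Z<\Z<\Z\times\langle y^2\rangle<\Z\rtimes\langle y\rangle
<\tfrac12\Z\rtimes\langle y\rangle<\tfrac14\Z\rtimes\langle y\rangle<\cdots
\]
has all indices equal to two. By Lemma~\ref{lem:chain} and
Proposition~\ref{prop:tower}, $G$ is not a $B$-group.

Two questions are not answered here. The first is which of the groups in
Theorem~\ref{thm:main}(2) are $B$-groups. Small test cases that our methods do
not decide are $C_{3^\infty}\rtimes C_8$ and $\Z[1/2]\rtimes(C_3\rtimes C_4)$,
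where in each case the finite group acts by inversion through its quotient of
order two. The second is whether an uncountable $B$-group exists at all. In ZFC
the first order that we leave open is $\aleph_2$. Under the generalized continuum
hypothesis it is $\aleph_{\omega+1}$.

\end{document}
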